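\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cent}{Cent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Conjugacy growth and length spectra of weakly hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the conjugacy growth functions of finitely generated groups that have a general type action on a hyperbolic space. If the action is acylindrical, the conjugacy growth is exponential by a theorem of M. Hull and D. Osin. We prove that, without acylindricity, the functions that occur are exactly the strictly increasing, at most exponential ones, up to the usual equivalence. Each of them is realized by a simple amalgam of two free groups of rank $2$. More precisely, the number of conjugacy classes of each positive translation length in such an amalgam can be prescribed, subject only to an exponential upper bound. In the extreme case, two non-trivial elements are conjugate if and only if their translation lengths are equal, and the group has a single primitive conjugacy class.
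\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Conjugacy growth of weakly hyperbolic groups}

Let $G$ be a group with a finite generating set $X$. The \emph{conjugacy growth function} $\xi_{G,X}(n)$ counts the conjugacy classes that contain an element of word length at most $n$. The function $\pi_{G,X}(n)$ counts those among them that are \emph{primitive}, i.e., contain no proper powers. For functions $f,g$ on $\NN=\{1,2,\dots\}$, we write $f\sim g$ if there is $K\in\NN$ such that $f(n)\le g(Kn)$ and $g(n)\le f(Kn)$ for all $n$. Up to this equivalence, neither counting function depends on $X$, and we write $\xi_G$ and $\pi_G$. A function $f$ is \emph{at most exponential} if $f(n)\le N^n$ for some $N\in\NN$ and all $n$.

In general, conjugacy growth can be very different from word growth. D. Osin constructed an infinite finitely generated group with two conjugacy classes \cite{Osi10}. M. Hull and D. Osin then solved the realization problem for the class of all finitely generated groups: every non-decreasing, at most exponential function is equivalent to some $\xi_G$ \cite[Theorem 1.2]{HO13}.

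In the presence of negative curvature, the known results point to exponential growth. If $G$ is finitely generated and acylindrically hyperbolic in the sense of \cite{Osi16}, then $\xi_G\sim\pi_G\sim 2^n$ \cite[Theorem 1.1]{HO13}. This covers many groups acting on trees \cite{MO}, and finer estimates under properness or acylindricity assumptions can be found in \cite{GY} and \cite{DY}. Conjugacy growth is also exponential for finitely generated linear groups that are not virtually solvable \cite{BCLM}. We are interested in what remains true when no properness of any kind is assumed. We use the terminology of \cite{MT}.

\begin{defn}
An isometric action on a geodesic Gromov hyperbolic space has \emph{general type} if there are two loxodromic elements without a common fixed point at infinity. A group having such an action is called \emph{weakly hyperbolic}.
\end{defn}

Must a finitely generated weakly hyperbolic group have exponential conjugacy growth and, if not, which functions occur? For trees, a positive answer to the first question was predicted by V. Guba and M. Sapir. They conjectured that a group of exponential growth with a non-trivial faithful action on a simplicial tree has exponential conjugacy growth \cite[Conjecture 4.1]{GS}, and proved this for HNN extensions of a group $H$ whose associated subgroups $U,V$ satisfy $UV\cup VU\neq H$ \cite[Theorem 4.2]{GS}. For general type actions the growth hypothesis is automatic, since the group contains a non-abelian free subgroup.

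Our main theorem answers both questions. Apart from the exponential upper bound, the only restriction on $\xi_G$ is the one imposed by the powers of a single loxodromic element.

\begin{thm}\label{main}
For a function $f\colon\NN\to\NN$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f\sim\xi_G$ for some finitely generated weakly hyperbolic group $G$;
\item[(b)] $f\sim\xi_G$ for some simple amalgam $G$ of two free groups of rank $2$, whose action on the Bass--Serre tree is faithful and of general type;
\item[(c)] $f$ is equivalent to a strictly increasing, at most exponential function $\NN\to\NN$.
\end{enumerate}
\end{thm}

Condition (c) is stronger than being non-decreasing, at least linear, and at most exponential (see Example \ref{plateaus}). For primitive classes, weak hyperbolicity does not even force the counting function to be unbounded.

\begin{cor}\label{primitive}
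Every non-decreasing, at most exponential function $f\colon\NN\to\NN$ is equivalent to $\pi_G$ for some finitely generated simple weakly hyperbolic group $G$.
\end{cor}

\subsection{Length spectra of simple amalgams}

Both statements follow from an exact realization result. In a non-trivial amalgam, the translation lengths on the Bass--Serre tree are precisely the non-negative even integers. We show that the multiplicities of the positive ones can be prescribed.

\begin{thm}\label{spectrum}
Let $N\in\NN$, and let $(m_k)_{k\in\NN}$ be a sequence of integers with $1\le m_k\le N^k$. There exists an amalgam $G=A*_CB$ of the free groups $A=F(a,p)$ and $B=F(b,q)$ with the following properties.
\begin{enumerate}
\item[(a)] All non-trivial elliptic elements of $G$ are conjugate. For every $k\in\NN$, there are exactly $m_k$ conjugacy classes of translation length $2k$.
\item[(b)] For the generating set $X=\{a,p,b,q,q^2,\dots,q^N\}$, we have
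$$
\xi_{G,X}(n)=2+\sum_{k\le n/2}m_k\quad (n\ge1),\qquad
\pi_{G,X}(n)=1+\sum_{k\le n/2}(m_k-1)\quad (n\ge 2).
$$
\item[(c)] $G$ is simple, and its action on the Bass--Serre tree is faithful and of general type.
\end{enumerate}
\end{thm}

Being amalgams of free groups, these groups are torsion-free and have cohomological dimension at most $2$. The case $m_k=1$ deserves a separate statement.

\begin{cor}\label{extreme}
There exists a $4$-generated simple group $G$ with a general type action on a simplicial tree such that two non-trivial elements of $G$ are conjugate if and only if they have the same translation length. The group $G$ has conjugacy growth function $\lfloor n/2\rfloor+2$, exactly one primitive conjugacy class, and solvable conjugacy problem.
\end{cor}

In particular, the conclusion of the Guba--Sapir conjecture fails even for general type actions.

The groups $A$ and $B$ stay fixed throughout the proof, and only the amalgamated subgroup grows. This way of building simple groups goes back to R. Camm \cite{Cam}; see \cite{CGKN} and \cite{BZ} for recent work on her groups. As in \cite{Osi10} and \cite{HO13}, each step makes two elements conjugate in an HNN extension and then expresses the stable letter in the old generators. The difficulty is that a small cancellation quotient of the whole group need not act on a tree. We therefore rewrite the HNN extension as an amalgam, which distributes the stable letter between the two vertex groups, and apply small cancellation inside each vertex group separately. The resulting enlargement of $C$ by pairs of elements $u$, $x^{-1}uy$ is the operation used to construct highly transitive actions in \cite{HO16}. To keep the prescribed conjugacy classes apart, we need a substitution that is injective on finitely many two-sided translates of the edge group at once. This is provided by Proposition \ref{specialization}.

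Section \ref{prelim} contains the facts we need about amalgams and free groups. The inductive step is carried out in Subsections \ref{unfolding} and \ref{enlarging}. All results stated above are proved in Subsection \ref{proofs}, and Subsection \ref{examples} discusses examples and the limits of the construction.

\section{Preliminary results}\label{prelim}

\paragraph{Notation.}
For an isometry $g$ of a metric space, we put $\ell(g)=\lim_{n\to\infty}\mathrm d(o,g^no)/n$, where $o$ is any point. This number is invariant under conjugation and satisfies $\ell(g^n)=|n|\ell(g)$. On a hyperbolic space, $g$ is loxodromic if and only if $\ell(g)>0$. On a tree, $\ell(g)$ is the usual translation length. We denote the centralizer of $z$ in $G$ by $\Cent_G(z)$, and the length of a word $w$ by $|w|$.

\subsection{Amalgams and HNN extensions}

We use the normal form theorem for amalgams and Britton's lemma \cite[Chapter IV]{LS}, as well as basic Bass--Serre theory \cite{Ser}.

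\begin{defn}
A \emph{gluing} of groups $A$ and $B$ is an isomorphism $\phi\colon C\to D$ between subgroups $C\le A$ and $D\le B$. The corresponding amalgam is
$$
G_\phi=\langle A,B\mid c=\phi(c)\text{ for all }c\in C\rangle.
$$
\end{defn}

We identify $A$ and $B$ with their images in $G_\phi$, where $A\cap B=C=D$. If a gluing $\psi$ of $A$ and $B$ extends $\phi$, then $G_\psi$ is a quotient of $G_\phi$. If $\phi$ is the union of an ascending chain of gluings $\phi_n$, then every equality in $G_\phi$ between elements of $A*B$ already holds in some $G_{\phi_n}$.

An \emph{alternating word} is a word $z=x_1\cdots x_{2k}$, $k\ge1$, with $x_i\in A$ for odd $i$ and $x_i\in B$ for even $i$. It is \emph{$\phi$-reduced} if no $x_i$ belongs to $C$ or $D$. Every element of $G_\phi$ is conjugate either to an element of $A\cup B$ or to a $\phi$-reduced alternating word.

Let $e$ be the edge of the Bass--Serre tree joining the vertices $A$ and $B$; its stabilizer is $C$. A $\phi$-reduced alternating word $z$ of length $2k$ has $\ell(z)=2k$. Its axis consists of the edges $z^mwe$, where $m\in\ZZ$ and $w$ is a prefix of $z$ with $0\le |w|<2k$. The edge $z^mwe$ lies $2km+|w|$ steps from $e$ along the axis. An element commuting with $z$ acts on the axis by a translation. Hence, for $c\in C$,
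\begin{equation}\label{shift}
z^mwc\in\Cent_{G_\phi}(z)\quad\Longrightarrow\quad \ell(z^mwc)=\bigl|2km+|w|\bigr|.
\end{equation}

\begin{lem}\label{ladder}
Let $z$ be a $\phi$-reduced alternating word of length $2k$, and let $z'$ be a $\phi$-reduced alternating word or the inverse of one. Suppose that $\gamma^{-1}z\gamma=z'$ in $G_\phi$. Then $z'=y_1\cdots y_{2k}$ has length $2k$, and $\gamma=z^mwc$ with $m,w,c$ as above. Moreover, let $x_1\cdots x_{2k}$ be the cyclic permutation $w^{-1}zw$ of $z$. Then $x_i$ and $y_i$ lie in the same factor for each $i$, and there are $c_0,\dots,c_{2k}\in C$ such that
\begin{equation}\label{rungs}
c_0=c_{2k}=c,\qquad x_ic_i=c_{i-1}y_i\quad(1\le i\le 2k).
\end{equation}
\end{lem}

\begin{proof}
The lengths agree because $\ell(z)=\ell(z')$. The edge $e$ lies on the axis of $z'$, so $\gamma e$ lies on the axis of $z$. This gives $\gamma=z^mwc$, and hence $x_1\cdots x_{2k}\,c=c\,y_1\cdots y_{2k}$. The normal form theorem now shows, by induction on $i$, that $x_i$ and $y_i$ lie in the same factor and that $c_i=x_i^{-1}c_{i-1}y_i$ belongs to $C$.
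\end{proof}

\begin{lem}\label{britton}
Let $g,h$ be elements of infinite order in a group $G$, and let $H=\langle G,t\mid t^{-1}gt=h\rangle$. Suppose that $z\in G$, $\gamma\in H$, and $\gamma^{-1}z\gamma\in G$.
\begin{enumerate}
\item[(a)] If $z$ is not conjugate in $G$ to an element of $\langle g\rangle\cup\langle h\rangle$, then $\gamma\in G$.
\item[(b)] If $g=z$, $h=z^{-1}$, and $z$ is the only $G$-conjugate of $z$ in $\langle z\rangle$, then $\gamma\in\langle \Cent_G(z),t\rangle\, G$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma=g_0t^{\varepsilon_1}g_1\cdots t^{\varepsilon_n}g_n$ in reduced form. If $n\ge 1$, then $g_0^{-1}zg_0\in\langle g\rangle\cup\langle h\rangle$ by Britton's lemma. This proves (a). In case (b), it shows that $g_0\in\Cent_G(z)$, so $g_0t^{\varepsilon_1}$ conjugates $z$ to $z^{-1}$. Then $g_1t^{\varepsilon_2}\cdots t^{\varepsilon_n}g_n$ also conjugates $z$ into $G$, and we conclude by induction on $n$.
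\end{proof}

\subsection{Sparse subsets of free groups}

In this subsection, $A=F(a,p)$, and elements of $A$ are identified with freely reduced words in $a^{\pm1},p^{\pm1}$.

\begin{defn}
A non-empty reduced word is \emph{forbidden} for a subset $S\subseteq A$ if it is not a subword of any element of $S$. We say that $S$ is \emph{sparse} if some word is forbidden for $S$.
\end{defn}

A reduced word containing a forbidden word is itself forbidden. Subsets of sparse sets are sparse, while $A$ is not sparse.

\begin{lem}\label{sparse}
Finite subsets and cyclic subgroups of $A$ are sparse. If $S$ and $S'$ are sparse, then so are $S^{-1}$, $S\cup S'$, and $SS'$.
\end{lem}

\begin{proof}
The claims about finite sets and inverses are clear. Let $r$ and $r'$ be forbidden for $S$ and $S'$, respectively, and choose a letter $x$ such that $rxr'$ is reduced. This word is forbidden for $S\cup S'$. An element of $SS'$ is a prefix of an element of $S$ followed by a suffix of an element of $S'$. If it contained $rxr'$, then the prefix would contain $r$ or the suffix would contain $r'$. So $rxr'$ is forbidden for $SS'$.

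Finally, consider a reduced word $vyv^{-1}$, where $y\ne1$ is cyclically reduced, and let $n=|v|+|y|$. If $a^np^n$ were a subword of $vy^mv^{-1}$, then $a^{|y|}p^{|y|}$ would be a subword of $y^m$. This is impossible, because any two subwords of $y^m$ of length $|y|$ are cyclic permutations of each other.
\end{proof}

Now let $\wh A=A*F(\tau_1,\dots,\tau_d)$. Each element of $\wh A$ has a unique normal form
\begin{equation}\label{normalform}
s_0\theta_1s_1\cdots\theta_ns_n,\qquad s_j\in A,\quad\theta_j\in\{\tau_1^{\pm1},\dots,\tau_d^{\pm1}\},
\end{equation}
in which $s_j\neq1$ whenever $\theta_{j+1}=\theta_j^{-1}$. We call $s_0,\dots,s_n$ its \emph{coefficients}. A subset of $\wh A$ is \emph{sparse} if the coefficients of its elements form a sparse subset of $A$. Every coefficient of a product $vv'$ is a coefficient of $v$, a coefficient of $v'$, or a product of one of each. Thus, by Lemma \ref{sparse}, inverses, finite unions, and finite products of sparse subsets of $\wh A$ are sparse.

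It is classical that every finite subset of $\wh A$ is mapped injectively by some retraction onto $A$; in other words, $A$ satisfies no non-trivial mixed identity. We need the following uniform version of this fact.

\begin{prop}\label{specialization}
For every sparse subset $S\subseteq\wh A$, there is a retraction $\rho\colon\wh A\to A$ such that $\rho$ is injective on $S$ and $\rho(S)$ is sparse.
\end{prop}

\begin{proof}
The set $S'=S\cup S^{-1}S$ is sparse. Let $\mathcal A$ be the set of coefficients of its elements. Choose a word $r$ that is forbidden for $\mathcal A\cup\mathcal A^{-1}$, so that both $r$ and $r^{-1}$ are forbidden for $\mathcal A$. After extending $r$, we may assume that it begins and ends with the letter $p$. Put $L=|r|$. For an integer $M\ge L$, put $P=2(d+2)M+2$, and fix $M$ so large that $M^2\ge 2L+3P$. Define $\rho$ by
$$
\rho(\tau_i)=u_i=r\,a^{iM+1}\,r\,a^{iM+2}\,r\cdots r\,a^{iM+M}\,r\qquad(1\le i\le d).
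$$
These words are reduced and have length greater than $M^2$.

By a \emph{marker} we mean a word $(pa^np)^{\pm1}$ with $n>M$. Each marker has at most one occurrence in the list $u_1^{\pm1},\dots,u_d^{\pm1}$. Each block $ra^{iM+j}$ has length at most $(d+2)M$, so every subword of $u_i^{\pm1}$ of length at least $P$ contains a marker. Consequently, a word of length at least $P$ has at most one occurrence in this list.

{\bf Claim.} \emph{Let $U,V\in\{u_1^{\pm1},\dots,u_d^{\pm1}\}$ and $s\in\mathcal A$, where $s\neq1$ if $V=U^{-1}$. Then the free reduction of $UsV$ deletes fewer than $L+P$ letters from each of $U$ and $V$.}

First cancel the longest possible prefix $s'$ of $s$ against $U$, and then the longest possible suffix $s''$ of the rest of $s$ against $V$. Since $U$ ends with $r^{\pm1}$, $V$ begins with $r^{\pm1}$, and $s$ contains neither $r$ nor $r^{-1}$, we have $|s'|,|s''|<L$. If a letter of $s$ survives, the reduction is finished. Otherwise $s=s's''$, and we have decompositions of reduced words
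$$
U=U_0W(s')^{-1},\qquad V^{-1}=V_0Ws'',
$$
where $W$ is the part of $U$ that cancels against $V$. If $|W|\ge P$, these two occurrences of $W$ must be the same. Then $U=V^{-1}$ and $(s')^{-1}=s''$, so $s=1$, contrary to the assumption. This proves the claim.

Let $v\in S'$ have normal form (\ref{normalform}) with $n\ge1$. The claim applies at each inner coefficient, and fewer than $L$ letters cancel at each of $s_0$ and $s_n$. By the choice of $M$, the reduced form of $\rho(v)$ is therefore
\begin{equation}\label{image}
s_0'\,U_1\,s_1'\cdots U_n\,s_n',
\end{equation}
where $s_j'$ is a possibly empty subword of $s_j$, and $U_j$ is a subword of $\rho(\theta_j)$ of length at least $P$. In particular, $\rho(v)\ne1$. If $n=0$, then $\rho(v)=v$. Hence $\rho$ kills no non-trivial element of $S^{-1}S$, which means that it is injective on $S$.

To see that $\rho(S)$ is sparse, choose $K$ with $KL\ge 2\max_i|u_i|+2L$. The word $r^K$ is reduced and contains no marker, so it contains none of the words $U_j$. An occurrence of $r^K$ in (\ref{image}) would thus lie within some $U_js_j'U_{j+1}$, where $U_0$ and $U_{n+1}$ are understood to be empty. At least $2L$ of its letters would lie in $s_j'$, and then $s_j$ would contain $r$. This contradiction shows that $r^K$ is forbidden for $\rho(S)$.
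\end{proof}

\section{Amalgams with prescribed conjugacy classes}

Until Subsection \ref{examples}, we have $A=F(a,p)$ and $B=F(b,q)$. Sparse subsets of $B$, and of its free products with free groups, are defined in the same way as for $A$. A gluing is called \emph{sparse} if its domain and its image are sparse.

\subsection{HNN extensions as amalgams}\label{unfolding}

The next lemma shows that the action on a tree persists when we adjoin a conjugator for two elements of equal translation length.

\begin{lem}\label{unfold}
Let $\phi\colon C\to D$ be a sparse gluing of $A$ and $B$. Suppose that either
\begin{enumerate}
\item[(E)] $g\in A\setminus\{1\}$ and $h\in B\setminus\{1\}$, or
\item[(L)] $g=x_1\cdots x_{2k}$ and $h=y_1\cdots y_{2k}$ are $\phi$-reduced alternating words.
\end{enumerate}
Let $H=\langle G_\phi,t\mid t^{-1}gt=h\rangle$. Then there are free products $\wh A$ and $\wh B$ of $A$ and $B$ with finitely generated free groups, and a sparse gluing $\wh\phi\colon\wh C\to\wh D$ of $\wh A$ and $\wh B$ extending $\phi$, such that
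\begin{equation}\label{trace}
\wh C\cap A=C,\qquad \wh D\cap B=D.
\end{equation}
Moreover, $G_{\wh\phi}\cong H*\ZZ$ in case {\rm(E)} and $G_{\wh\phi}\cong H$ in case {\rm(L)}, by an isomorphism that is the identity on $A$ and $B$.
\end{lem}

\begin{proof}
{\bf Case (E).} Put $\wh A=A*\langle\tau_1\rangle$ and $\wh B=B*\langle\tau_2\rangle$. Let
$$
\sigma_1=\tau_1^{-1}g\tau_1,\qquad \sigma_2=\tau_2^{-1}h\tau_2,\qquad
\wh C=\langle C,\sigma_1\rangle,\qquad \wh D=\langle D,\sigma_2\rangle.
$$
Since $g$ has infinite order, no letter $\tau_1^{\pm1}$ cancels in an alternating product of non-trivial elements of $C$ and of $\langle\sigma_1\rangle$. Hence $\wh C=C*\langle\sigma_1\rangle$ and $\wh C\cap A=C$. All coefficients of elements of $\wh C$ lie in the sparse set $C\cup\langle g\rangle$. The same reasoning applies to $\wh D$. Extend $\phi$ by $\wh\phi(\sigma_1)=\sigma_2$. For $t=\tau_1\tau_2^{-1}$, the new relation reads $t^{-1}gt=h$, so $G_{\wh\phi}=H*\langle\tau_2\rangle$.

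{\bf Case (L).} Take new letters $\tau_1,\dots,\tau_{2k}$, indexed modulo $2k$, and put
$$
\wh A=A*F(\tau_i\mid i\text{ odd}),\qquad \wh B=B*F(\tau_i\mid i\text{ even}),\qquad \sigma_i=x_i^{-1}\tau_iy_i,
$$
$$
\wh C=\langle C,\tau_i,\sigma_i\mid i\text{ odd}\rangle,\qquad
\wh D=\langle D,\tau_i,\sigma_i\mid i\text{ even}\rangle.
$$
Consider a normal form in the abstract free product $C*F(\tau_i,\sigma_i\mid i\text{ odd})$, and substitute $x_i^{-1}\tau_iy_i$ for each $\sigma_i$. Suppose that two consecutive letters $\tau_i^{\pm1}$ in the result are mutually inverse. If both come from $\tau_i^{\pm1}$, or both come from $\sigma_i^{\pm1}$, then the element of $A$ between them is conjugate to a non-trivial element of $C$. Otherwise, it belongs to one of the cosets
$$
y_iC,\quad Cy_i^{-1},\quad x_iC,\quad Cx_i^{-1},
$$
none of which contains $1$. Thus no letter $\tau_i^{\pm1}$ cancels. It follows that $\wh C=C*F(\tau_i,\sigma_i\mid i\text{ odd})$ and $\wh C\cap A=C$. All coefficients of elements of $\wh C$ lie in $ECE$ for the finite set $E=\{1,x_i^{\pm1},y_i^{\pm1}\mid i\text{ odd}\}$, so $\wh C$ is sparse. The same reasoning applies to $\wh D$.

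We can therefore extend $\phi$ to an isomorphism $\wh\phi\colon\wh C\to\wh D$ by
$$
\wh\phi(\sigma_i)=\tau_{i+1},\qquad\wh\phi(\tau_i)=\sigma_{i-1}\qquad(i\text{ odd}).
$$
The group $G_{\wh\phi}$ is obtained from $G_\phi$ by adding the generators $\tau_i$ and the relations $\tau_{i+1}=x_i^{-1}\tau_iy_i$ for all $i$ modulo $2k$. Eliminating $\tau_2,\dots,\tau_{2k}$ leaves the single relation $\tau_1=g^{-1}\tau_1h$. Hence $G_{\wh\phi}=H$ with $t=\tau_1$.
\end{proof}

\begin{rem}\label{lengths}
By (\ref{trace}), every $\phi$-reduced word is $\wh\phi$-reduced. So the embedding $G_\phi\le G_{\wh\phi}$ preserves translation lengths.
\end{rem}

\subsection{Enlarging the amalgamated subgroup}\label{enlarging}

Fix $N$ and $(m_k)$ as in Theorem \ref{spectrum}, and let
$$
\Sigma_A=\{a^{\pm1},p^{\pm1}\},\qquad \Sigma_B=\{b^{\pm1},q^{\pm1},\dots,q^{\pm N}\}.
$$
For each $k\in\NN$, choose a set $Z_k$ consisting of $m_k-1$ of the $N^k$ alternating words
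$$
p\,q^{j_1}\,a\,q^{j_2}\,a\,q^{j_3}\cdots a\,q^{j_k},\qquad 1\le j_1,\dots,j_k\le N.
$$
Each of these words has $2k$ letters, all from $\Sigma_A\cup\Sigma_B$. Put $Z=\bigcup_kZ_k$ and
$$
R=\{1,a\}\cup\{(ab)^k\mid k\in\NN\}\cup Z.
$$
Our goal is to make $R$ a set of representatives of the conjugacy classes. The following conditions keep its elements apart.

\begin{defn}
A gluing $\phi\colon C\to D$ of $A$ and $B$, or of two groups containing them, is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\Sigma_A\cap C=\emptyset$ and $\Sigma_B\cap D=\emptyset$;
\item[(A2)] whenever $z\in Z$ is conjugate in $G_\phi$ to $z'$ or to $(z')^{-1}$ for some $z'\in Z\cup\{ab\}$, we have $z'=z$;
\item[(A3)] for all $z\in Z$ and $\gamma\in\Cent_{G_\phi}(z)$, the number $\ell(\gamma)$ is divisible by $\ell(z)$.
\end{enumerate}
\end{defn}

By (A1), the elements of $Z_k$ and the element $(ab)^k$ have translation length $2k$. Condition (A3) then implies that no $z\in Z$ is a proper power in $G_\phi$. Indeed, if $z=y^m$, then $y$ commutes with $z$ and $\ell(z)=|m|\ell(y)$, so $|m|=1$.

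The trivial gluing $\{1\}\to\{1\}$ is sparse and admissible. To see this, note that in the free group $A*B$, the elements of $Z$ are distinct positive words in which the letter $p$ occurs exactly once, in the first position. This gives (A2), and it also shows that $\Cent_{A*B}(z)=\langle z\rangle$ for $z\in Z$.

\begin{prop}\label{step}
Let $\phi$ be a sparse admissible gluing of $A$ and $B$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $g\in A\setminus\{1\}$ and $h\in B\setminus\{1\}$;
\item[(ii)] $g$ is a $\phi$-reduced alternating word of length $2k$ that is not conjugate in $G_\phi$ to an element of $Z\cup Z^{-1}$, and $h=(ab)^k$;
\item[(iii)] $g\in Z$ is not conjugate to $g^{-1}$ in $G_\phi$, and $h=p^{-1}g^{-1}p$.
\end{enumerate}
Then $\phi$ extends to a sparse admissible gluing $\psi$ of $A$ and $B$ such that $g$ and $h$ are conjugate in $G_\psi$.
\end{prop}

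\begin{proof}
In case (iii), the word $g$ begins with $p$, so $h$ is a cyclic permutation of $g^{-1}$ and is a $\phi$-reduced alternating word. Thus Lemma \ref{unfold} applies in all three cases. Let $H$ and $\wh\phi\colon\wh C\to\wh D$ be as in that lemma.

{\bf Step 1: the gluing $\wh\phi$ is admissible.} Condition (A1) follows from (\ref{trace}). To check (A2) and (A3), suppose that
$$
\gamma^{-1}z\gamma=(z')^{\pm1},\qquad z\in Z,\quad z'\in Z\cup\{ab\},\quad\gamma\in G_{\wh\phi}.
$$
Since free factors are malnormal, $\gamma\in H$.

Assume first that we are not in case (iii) with $z=g$. We claim that $z$ is not conjugate in $G_\phi$ to an element of $\langle g\rangle\cup\langle h\rangle$. In case (i), this holds because $z$ is loxodromic. In case (ii), since $z$ is not a proper power, it would otherwise be conjugate to $g^{\pm1}$ or to $(ab)^{\pm1}$. The former is excluded by the hypothesis and the latter by (A2). In case (iii), it would be conjugate to $g^{\pm1}$, which contradicts (A2) because $z\ne g$. Hence $\gamma\in G_\phi$ by Lemma \ref{britton}(a). The required conclusions now follow from the admissibility of $\phi$ and Remark \ref{lengths}.

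Assume now that we are in case (iii) and $z=g$. Replacing $t$ with $tp^{-1}$, we may assume that $t^{-1}zt=z^{-1}$. By comparing translation lengths and using the hypothesis, we see that $z$ is the only $G_\phi$-conjugate of $z$ in $\langle z\rangle$. Lemma \ref{britton}(b) gives $\gamma=\nu\gamma_0$, where $\gamma_0\in G_\phi$ and $\nu$ belongs to $Q=\langle\Cent_{G_\phi}(z),t\rangle$. As $\nu^{-1}z\nu=z^{\pm1}$, the element $\gamma_0$ conjugates $z$ to $(z')^{\pm1}$. Therefore $z'=z$ by (A2) for $\phi$. It follows that $\gamma_0\in\Cent_{G_\phi}(z)$, and so $\gamma\in Q$.

The group $Q$ preserves the axis of $z$ in the Bass--Serre tree of $G_{\wh\phi}$. On this axis, $\Cent_{G_\phi}(z)$ acts by translations through multiples of $\ell(z)$, and $t$ acts by a reflection. Every translation in the group generated by these isometries is again through a multiple of $\ell(z)$. This proves (A3).

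{\bf Step 2: the construction of $\psi$.} The sets
$$
S_A=(\Sigma_A\cup\{1\})\,\wh C\,(\Sigma_A\cup\{1\}),\qquad
S_B=(\Sigma_B\cup\{1\})\,\wh D\,(\Sigma_B\cup\{1\})
$$
are sparse in $\wh A$ and $\wh B$. Let $\rho_A\colon\wh A\to A$ and $\rho_B\colon\wh B\to B$ be the retractions given by Proposition \ref{specialization} for these sets. Put
$$
C'=\rho_A(\wh C),\qquad D'=\rho_B(\wh D),\qquad
\psi=\rho_B\circ\wh\phi\circ(\rho_A|_{\wh C})^{-1}\colon C'\to D'.
$$
Then $\psi$ is a sparse gluing of $A$ and $B$ that extends $\phi$. The two retractions induce a homomorphism $G_{\wh\phi}\to G_\psi$ that is the identity on $A$ and $B$. Hence $g$ and $h$ are conjugate in $G_\psi$.

{\bf Step 3: the gluing $\psi$ is admissible.} The sets $\Sigma_A$ and $\wh C$ are disjoint subsets of $S_A$, so their images $\Sigma_A$ and $C'$ are disjoint. The same holds in $B$, which proves (A1).

Suppose that $\gamma^{-1}z\gamma=(z')^{\varepsilon}$ in $G_\psi$, where $z\in Z_k$, $z'\in Z\cup\{ab\}$, and $\varepsilon=\pm1$. Apply Lemma \ref{ladder}. We obtain $\gamma=z^mwc_0$ and elements $c_0,\dots,c_{2k}\in C'$ satisfying (\ref{rungs}), where all letters $x_i,y_i$ belong to $\Sigma_A\cup\Sigma_B$. Let $\wh c_i\in\wh C$ be the unique element with $\rho_A(\wh c_i)=c_i$. In particular, $\wh c_0=\wh c_{2k}$.

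If $x_i,y_i\in A$, then $x_i\wh c_i$ and $\wh c_{i-1}y_i$ are elements of $S_A$ with the same image under $\rho_A$, so they are equal. If $x_i,y_i\in B$, then $x_i\wh\phi(\wh c_i)$ and $\wh\phi(\wh c_{i-1})y_i$ are elements of $S_B$ with the same image under $\rho_B$, so they are equal as well. Thus $x_i\wh c_i=\wh c_{i-1}y_i$ holds in $G_{\wh\phi}$ for every $i$. Combining these equalities, we find that $\wh\gamma=z^mw\wh c_0$ satisfies
$$
\wh\gamma^{-1}z\wh\gamma=(z')^{\varepsilon}\quad\text{in }G_{\wh\phi}.
$$
By Step 1, $z'=z$, which proves (A2). If $\varepsilon=1$, then (\ref{shift}), applied in both amalgams, gives $\ell(\gamma)=\ell(\wh\gamma)$. This number is divisible by $2k$ by Step 1, which proves (A3).
\end{proof}

\subsection{Length spectra and conjugacy growth}\label{proofs}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Enumerate the elements of $A*B$ as $v_1,v_2,\dots$. We construct an ascending chain of sparse admissible gluings $\phi_n\colon C_n\to D_n$ such that $v_n$ is conjugate in $G_{\phi_{n+1}}$ to an element of $R$. To begin, apply Proposition \ref{step}(i) to the trivial gluing and the pair $(a,b)$. This gives $\phi_1$ such that $a$ and $b$ are conjugate in $G_{\phi_1}$. Given $\phi_n$, consider the image of $v_n$ in $G_{\phi_n}$.
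\begin{itemize}
\item If it is trivial or conjugate to an element of $Z$, put $\phi_{n+1}=\phi_n$.
\item If it is conjugate to $x\in A\setminus\{1\}$, apply Proposition \ref{step}(i) to $(x,b)$. If it is instead conjugate to $y\in B\setminus\{1\}$, apply it to $(a,y)$.
\item If it is conjugate to $z^{-1}$ but not to $z$, for some $z\in Z$, apply Proposition \ref{step}(iii) with $g=z$.
\item In the remaining case, it is conjugate to a word $g$ as in Proposition \ref{step}(ii), and we apply that part of the proposition.
\end{itemize}
Let $\phi\colon C\to D$ be the union of the $\phi_n$, and put $G=G_\phi$. Every element of $G$ is conjugate to an element of $R$. Clearly, $\phi$ satisfies (A1). Since every equality in $G$ holds at a finite stage, $\phi$ also satisfies (A2), and no element of $Z$ is a proper power in $G$.

(a) The only elliptic elements of $R$ are $1$ and $a\neq 1$. The elements of $R$ of translation length $2k$ are $(ab)^k$ and the $m_k-1$ elements of $Z_k$. Distinct elements of $Z_k$ are not conjugate by (A2). None of them is conjugate to $(ab)^k$: for $k=1$ this is (A2), and for $k\ge2$ it holds because they are not proper powers. So $R$ contains exactly one element from each conjugacy class, and (a) follows.

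(b) Each element of $X^{\pm1}$ fixes an endpoint of $e$, and so moves the midpoint of $e$ by at most $1$. Hence an element of word length $n$ has translation length at most $n$. On the other hand, the elements of $R$ of translation length $2k$ have word length at most $2k$. This gives the formula for $\xi_{G,X}$.

The elements $1$, $a$, and $(ab)^k$ with $k\ge2$ are proper powers; for $a$, this holds because it is conjugate to $a^2$. The element $ab$ is not a proper power, since all translation lengths are even. Thus the primitive classes are represented by $Z\cup\{ab\}$, which gives the formula for $\pi_{G,X}$.

(c) Let $K$ be a non-trivial normal subgroup of $G$. We first show that $K$ contains a non-trivial elliptic element. We may assume that $K$ contains some $g$ with $\ell(g)=2k>0$. Let $g'\in G$ be any element with $\ell(g')=2k$. Every proper power of translation length $2j>0$ is conjugate to $(ab)^j$. Therefore $(g')^2$ is conjugate to $g^2$, and $(g')^3$ is conjugate to $g^3$. It follows that $g'\in K$. Taking $g'=ab(ab)^{k-1}$ and $g'=pb(ab)^{k-1}$, we obtain the non-trivial elliptic element $ap^{-1}\in K$. By (a), $K$ contains $A$ and $B$. Thus $G$ is simple, and in particular its action on the Bass--Serre tree is faithful.

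If $C$ had finite index in $A$, it would be finitely generated and hence equal to some $C_n$. Then $A$ would be a finite union of sparse sets, contrary to Lemma \ref{sparse}. So $C$ has infinite index in $A$. Since $A$ permutes the infinitely many edges at its fixed vertex transitively, $G$ has no finite orbit of ends. As $G$ also contains a loxodromic element, the action is of general type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (b) $\Rightarrow$ (a) is immediate.

(a) $\Rightarrow$ (c). Fix a general type action of $G$, a base point $o$, and a finite generating set $X$. Put $\lambda=\max_{x\in X}\mathrm d(o,xo)>0$, and write $\xi=\xi_{G,X}$. Elements of word length at most $n$ have translation length at most $\lambda n$. Choose a loxodromic element $g$ with $\ell(g)\ge\lambda$, and let $K$ be its word length. The $n$ elements $g^{n+1},\dots,g^{2n}$ have pairwise distinct translation lengths, all greater than $\lambda n$. Consequently,
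$$
\xi(n)\le\xi(n)+n\le\xi(2Kn).
$$
So $\xi$ is equivalent to the function $n\mapsto\xi(n)+n$, which is strictly increasing and at most exponential.

(c) $\Rightarrow$ (b). We may assume that $f$ is strictly increasing and that $f(n)\le N^n$. Set $f(0)=0$ and $m_k=f(k)-f(k-1)$, so that $1\le m_k\le N^k$. The group given by Theorem \ref{spectrum} satisfies $\xi_{G,X}(n)=2+f(\lfloor n/2\rfloor)$. Hence
$$
f(n)\le\xi_{G,X}(2n),\qquad \xi_{G,X}(n)\le f(n)+2\le f(n+2)\le f(3n).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{primitive}]
Apply Theorem \ref{spectrum} with $m_1=f(1)$ and $m_k=1+f(k)-f(k-1)$ for $k\ge2$. This is allowed because $1\le m_k\le f(k)$. We obtain $\pi_{G,X}(n)=f(\lfloor n/2\rfloor)$ for all $n\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extreme}]
Apply Theorem \ref{spectrum} with $N=1$ and $m_k=1$, so that $Z=\emptyset$. Only the claim about the conjugacy problem needs an argument.

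Use an effective enumeration of $A*B$. The proofs of Lemma \ref{sparse}, Proposition \ref{specialization}, and Lemma \ref{unfold} are constructive. So at each stage we can compute a finite free basis of $C_n$, its image under $\phi_n$, and forbidden words for $C_n$ and $D_n$. Membership in a finitely generated subgroup of a free group is decidable, and its elements can be effectively expressed in a given basis. We can therefore cyclically reduce $v_n$ in $G_{\phi_n}$. Since $Z=\emptyset$, this determines which case of the construction applies, and it tells us the element of $R$ to which $v_n$ is conjugate in $G$. Thus the representative of any given element can be computed, which solves the conjugacy problem.
\end{proof}

\subsection{Examples and limits of the construction}\label{examples}

\begin{ex}\label{plateaus}
{\bf Functions with long plateaus.} Put $f(1)=1$, and $f(n)=(j+1)!$ for $j!<n\le(j+1)!$, $j\in\NN$. Then $f$ is non-decreasing and $n\le f(n)\le n^2$. By \cite[Theorem 1.2]{HO13}, it is equivalent to the conjugacy growth function of some finitely generated group. Suppose that $f\sim g$ with constant $K$, where $g$ is strictly increasing. For $n=j!+1$ and large $j$, we would get
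$$
f(n)\le g(Kn)<g(Kn+1)\le f(K^2n+K)=f(n).
$$
By Theorem \ref{main}, no group with conjugacy growth $f$ is weakly hyperbolic.
\end{ex}

\begin{ex}
{\bf Amalgams with three double cosets.} The following analogue of \cite[Theorem 4.2]{GS} explains why the amalgamated subgroup has to be so large. Let $G=A*_CB$ be any finitely generated amalgam with $B\neq C$, and suppose that there are $x,x'\in A\setminus C$ with $CxC\ne Cx'C$. Fix $y\in B\setminus C$, and consider the $2^k$ words $x_1yx_2y\cdots x_ky$ with $x_i\in\{x,x'\}$. By Lemma \ref{ladder}, two of them are conjugate only if they are cyclic permutations of each other. So they represent at least $2^k/k$ conjugacy classes, and $\xi_G\sim2^n$. Hence, in each of our examples with subexponential conjugacy growth, $A$ acts $2$-transitively on $A/C$.
\end{ex}

\begin{rem}
The groups constructed in Theorem \ref{spectrum} are not finitely presented. Indeed, by Lemma \ref{ladder}, if $xb$ and $x'b$ are conjugate for $x,x'\in A\setminus C$, then $CxC=Cx'C$. As $m_1$ is finite, $A$ is a union of finitely many double cosets of $C$, so $C$ is not sparse. If $G$ were finitely presented, then $G_{\phi_n}\to G$ would be an isomorphism for some $n$, and $C=A\cap B=C_n$ would be sparse.

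The Bass--Serre trees of these groups are not locally finite. We do not know whether a finitely generated group with a general type action on a locally finite tree must have exponential conjugacy growth.
\end{rem}

\begin{thebibliography}{CGKN}

\bibitem[BCLM]{BCLM}
E. Breuillard, Y. Cornulier, A. Lubotzky, C. Meiri, On conjugacy growth of linear groups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{154} (2013), 261--277.

\bibitem[BZ]{BZ}
M. Barbieri, A. Zozaya, Lack of $3/2$-generation in Camm's amalgams, \emph{arXiv:2612.20079}.

\bibitem[Cam]{Cam}
R. Camm, Simple free products, \emph{J. London Math. Soc.} \textbf{28} (1953), 66--76.

\bibitem[CGKN]{CGKN}
M. Casals-Ruiz, A. Garreta, I. Kazachkov, J. de la Nuez Gonz\'alez, Simple groups with infinite verbal width and the same positive theory as free groups, \emph{arXiv:1911.02117}.

\bibitem[DY]{DY}
L. Ding, W. Yang, Growth gaps and exponential genericity in acylindrically hyperbolic groups, \emph{arXiv:2607.25578}.

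\bibitem[GS]{GS}
V. Guba, M. Sapir, On the conjugacy growth functions of groups, \emph{Illinois J. Math.} \textbf{54} (2010), 301--313. Statement numbers refer to \emph{arXiv:1003.1293}.

\bibitem[GY]{GY}
I. Gekhtman, W. Yang, Counting conjugacy classes in groups with contracting elements, \emph{arXiv:1810.02969}.

\bibitem[HO13]{HO13}
M. Hull, D. Osin, Conjugacy growth of finitely generated groups, \emph{Adv. Math.} \textbf{235} (2013), 361--389.

\bibitem[HO16]{HO16}
M. Hull, D. Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, \emph{Israel J. Math.} \textbf{216} (2016), 307--353.

\bibitem[LS]{LS}
R. Lyndon, P. Schupp, Combinatorial Group Theory, \emph{Springer}, 2001.

\bibitem[MO]{MO}
A. Minasyan, D. Osin, Acylindrical hyperbolicity of groups acting on trees, \emph{Math. Ann.} \textbf{362} (2015), 1055--1105.

\bibitem[MT]{MT}
J. Maher, G. Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} \textbf{742} (2018), 187--239.

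\bibitem[Osi10]{Osi10}
D. Osin, Small cancellations over relatively hyperbolic groups and embedding theorems, \emph{Ann. of Math.} \textbf{172} (2010), 1--39.

\bibitem[Osi16]{Osi16}
D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 851--888.

\bibitem[Ser]{Ser}
J.-P. Serre, Trees, \emph{Springer}, 1980.

\end{thebibliography}
\end{document}
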